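\documentclass{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\B}{\mathbb{B}^d}
\newcommand{\Sp}{\mathbb{S}^d}
\newcommand{\R}{\mathbb{R}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ve}{\varepsilon}

\begin{document}

\title[Linear widths on the ball without discretization]
{Probabilistic and average linear widths on the ball without
discretization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $W_{2,\mu}^r$ be the Sobolev space on the unit ball with weight
$(1-\|x\|_2^2)^{\mu-1/2}$, $\mu\ge0$, endowed with a Gaussian measure.
H.~Wang determined the orders of its probabilistic and average linear
widths in $L_{q,\mu}$, $1\le q\le\infty$. We give a short proof of
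these results for the same range of parameters. A trace estimate
produces polynomial subspaces of small codimension on which the effect
of the weight is controlled, and both the upper and the lower estimates
are read off from these subspaces.
\end{abstract}

\maketitle

\section{Introduction}

Let $W$ be a separable Banach space, continuously embedded in a normed
space $X$ and carrying a Borel probability measure $\gamma$. For
$\delta\in(0,1)$ and $0<p<\infty$, the probabilistic linear
$(n,\delta)$-width and the $p$-average linear $n$-width are
\begin{align*}
\lambda_{n,\delta}(W,\gamma,X)
 &=\inf_{G_\delta}\,\inf_{L}\,\sup_{f\in W\setminus G_\delta}\|f-Lf\|_X,\\
\lambda_n^{(a)}(W,\gamma,X)_p
 &=\inf_L\Big(\int_W\|f-Lf\|_X^p\,\gamma(df)\Big)^{1/p}.
\end{align*}
Here $L$ is a linear operator on $X$ of rank at most $n$, and $G_\delta$
is a Borel subset of $W$ with $\gamma(G_\delta)\le\delta$.

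We consider these quantities on the closed unit ball $\B$ of $\R^d$. Fix
$\mu\ge0$ and put $W_\mu(x)=(1-\|x\|_2^2)^{\mu-1/2}$. For
$1\le q<\infty$ let $L_{q,\mu}=L_q(\B,W_\mu\,dx)$, with norm
$\|\cdot\|_{q,\mu}$, and let $L_{\infty,\mu}=C(\B)$, with the uniform
norm $\|\cdot\|_{\infty,\mu}=\|\cdot\|_\infty$. We write $\Pi_N^d$ for
the polynomials of degree at most $N$, and $\mathcal V_l^d$ for the
orthogonal complement of $\Pi_{l-1}^d$ in $\Pi_l^d$ with respect to
$L_{2,\mu}$. Thus $\dim\mathcal V_l^d=\binom{l+d-1}{l}$. Choose an
orthonormal basis $\{\phi_{li}\}_i$ in each $\mathcal V_l^d$, and set
$$
\hat f_{li}=\int_{\B}f\phi_{li}W_\mu\,dx,\qquad
\lambda_l=l(l+2\mu+d-1).
$$
For $r>0$, the Sobolev space $W_{2,\mu}^r$ is the Hilbert space of those
$f\in L_{2,\mu}$ for which $\int_{\B}fW_\mu\,dx=0$ and
$\langle f,f\rangle_r<\infty$, where
$$
\langle f,g\rangle_r=\sum_{l\ge1}\lambda_l^r\sum_i\hat f_{li}\hat g_{li}.
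$$
As in \cite{W}, we assume throughout that $r>(d+2\mu)(1/2-1/q)_+$, so
that $W_{2,\mu}^r$ embeds in $L_{q,\mu}$ (see \cite[Lemma 1]{WZ}).

Let $s>d$ and $\rho=r+s/2$. Let $\nu$ be the centered Gaussian measure
on $W_{2,\mu}^r$ whose correlation operator is given by
$C_\nu\phi_{li}=\lambda_l^{-s/2}\phi_{li}$. Equivalently, under $\nu$,
\begin{equation}\label{1.1}
\lambda_l^{\rho/2}\hat f_{li}\quad(l\ge1)\quad
\text{are independent standard normal variables.}
\end{equation}

Widths of this kind were studied for functions of one variable by
Maiorov \cite{M}, Maiorov and Wasilkowski \cite{MW}, and Fang and Ye
\cite{FY1,FY2}, and on compact two-point homogeneous spaces by Wang
\cite{W1}. For diagonal operators and sequence spaces, see Dai and Wang
\cite{DW} and the recent paper of Ling and Wang \cite{LW}. On the ball,
the worst case setting was treated in \cite{WH}, and the average linear
widths for $q<2+1/\mu$ in \cite{WZ}. The following two theorems, which
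cover all $q$, are due to Wang \cite[Theorems 1.1 and 1.2]{W}. Our
purpose is to give a simpler proof of them.

\begin{thm}\label{thm1.1}
Let $1\le q\le\infty$ and $\rho>d/2+2\mu d(1/2-1/q)_+$. Then, for all
$n\ge1$ and $\delta\in(0,1/2]$,
$$
\lambda_{n,\delta}(W_{2,\mu}^r,\nu,L_{q,\mu})\asymp
\begin{cases}
n^{-\rho/d+1/2}\big(1+n^{-\min\{1/2,1/q\}}\sqrt{\ln(1/\delta)}\,\big),
 &q<\infty,\\[2pt]
n^{-\rho/d+1/2}\sqrt{\ln(n/\delta)},&q=\infty.
\end{cases}
$$
\end{thm}

\begin{thm}\label{thm1.2}
Under the same assumptions, for $0<p<\infty$ and $n\ge1$,
$$
\lambda_n^{(a)}(W_{2,\mu}^r,\nu,L_{q,\mu})_p\asymp
\begin{cases}
n^{-\rho/d+1/2},&q<\infty,\\
n^{-\rho/d+1/2}\sqrt{\ln(en)},&q=\infty.
\end{cases}
$$
\end{thm}

We write $A\ll B$ or $B\gg A$ if $A\le CB$ with $C$ depending only on
$d,\mu,\rho,q$, and $A\asymp B$ if $A\ll B\ll A$. In Theorem
\ref{thm1.2} and its proof, and only there, $C$ may also depend on $p$.

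The proof in \cite{W} reduces the problem to sequence spaces. Its upper
estimates rest on positive cubature formulae, weighted
Marcinkiewicz--Zygmund inequalities and bounds for smoothed kernel
operators. Its lower estimates rest on bump functions, a Kolmogorov type
inequality for fractional derivatives, and the finite-dimensional widths
computed in \cite{FY1,M,MW}. Both halves use comparison theorems for
Gaussian measures.

None of these tools is needed here. Instead we observe that, once
$O(tN^d)$ dimensions are discarded from $\Pi_N^d$, every remaining
polynomial has at least half of its $L_{2,0}$ mass in the region
$\sqrt{1-\|x\|_2^2}>t$, where $W_\mu/W_0\ge t^{2\mu}$ (Lemma
\ref{lem2.2}). The upper estimate follows by letting $t$ decrease
geometrically along the dyadic blocks. The lower estimate follows by
fixing $t$ and intersecting one block with the kernel of the given
operator. The only substantial result that we quote is the classical
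Gaussian concentration inequality.

\begin{rem}
The individual devices are not new. Counting the large eigenvalues of a
concentration operator by its trace goes back to Landau \cite{La}, and
was used for spherical polynomials by Marzo \cite{Mar}. In our argument
it replaces the removal, in \cite{W}, of the cubature nodes with the
smallest weights. Lifting from the ball to the sphere is standard
\cite{DX}. The geometric distribution of the rank among dyadic blocks,
the use of concentration, and the choice of a logarithmic exponent for
$q=\infty$ are as in \cite{W}. Separating an average term from a
Gaussian tail term is done for sequence spaces in \cite{DW,LW}.
Successive conditioning, which we use for $q=\infty$, is a familiar way
to bound small ball probabilities \cite{LS}.
\end{rem}

\begin{rem}
Theorem \ref{thm3.1} below provides, for each $n$, one explicit
projection that attains the optimal order for all $\delta$ and $p$
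simultaneously.
\end{rem}

In Section 2 we construct the polynomial subspaces. Section 3 contains
the upper and the lower estimate of the error of linear approximation.
Theorems \ref{thm1.1} and \ref{thm1.2} are deduced in Section 4.

\section{Polynomial subspaces of small codimension}

Put $h(x)=\sqrt{1-\|x\|_2^2}$ and $d\sigma=dx/h$. The map
$x\mapsto(x,h(x))$ carries $\sigma$ to the surface measure on the upper
half of the unit sphere $\Sp\subset\R^{d+1}$, and carries $\{h\le t\}$
to an equatorial band. Hence
\begin{equation}\label{2.1}
W_\mu\,dx=h^{2\mu}\,d\sigma,\qquad \sigma(\B)<\infty,\qquad
\sigma\{h\le t\}\ll t\quad(0<t\le1).
\end{equation}
If $u_1,\dots,u_D$ is an orthonormal basis of a Euclidean space $U$ of
functions, then by the Cauchy--Schwarz inequality
\begin{equation}\label{2.2}
\Big(\sum_{j=1}^Du_j(x)^2\Big)^{1/2}=\max\{u(x):u\in U,\ \|u\|_U=1\}.
\end{equation}

We first recall the classical Nikolskii inequality, together with its
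proof.

\begin{lem}\label{lem2.1}
There is a constant $C_d$, depending only on $d$, such that for
$N\ge1$, $P\in\Pi_N^d$ and $1\le v<\infty$,
$$
\|P\|_\infty^v\le C_d\,(vN)^d\int_{\B}|P|^v\,d\sigma .
$$
\end{lem}

\begin{proof}
The restrictions to $\Sp$ of the polynomials of degree at most $N$ form
a rotation invariant subspace of $L_2(\Sp)$ of dimension $D\ll N^d$. For
this subspace the function \eqref{2.2} is constant, and integration
shows that its square equals $D/|\Sp|$. Regarding $P$ as a function on
$\Sp$ that does not depend on the last variable, we obtain
$\|P\|_\infty^2\le C_dN^d\int P^2d\sigma$. Now apply this to $P^k$ with
$k=\lceil v/2\rceil\le v$, and use
$P^{2k}\le\|P\|_\infty^{2k-v}|P|^v$.
\end{proof}

The next lemma is the key step.

\begin{lem}\label{lem2.2}
For $N\ge1$ and $0<t\le1$ there is a subspace $Y(N,t)$ of $\Pi_N^d$, of
codimension at most $C_0tN^d$ with $C_0=C_0(d)$, such that every
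$P\in Y(N,t)$ satisfies
\begin{equation}\label{2.3}
\int_{\B}P^2\,d\sigma\le2\int_{\{h>t\}}P^2\,d\sigma
\qquad\text{and}\qquad
\|P\|_\infty\ll N^{d/2}t^{-\mu}\|P\|_{2,\mu}.
\end{equation}
\end{lem}

\begin{proof}
Choose a basis $\{e_j\}$ of $\Pi_N^d$ that is orthonormal in
$L_2(\sigma)$ and diagonalizes the quadratic form
$\int_{\{h\le t\}}P^2d\sigma$. Let
$\alpha_j=\int_{\{h\le t\}}e_j^2\,d\sigma$ be the eigenvalues. By
\eqref{2.2} and Lemma \ref{lem2.1} we have $\sum_je_j^2\ll N^d$, so
$\sum_j\alpha_j\ll tN^d$ by \eqref{2.1}. Thus at most $C_0tN^d$ of the
$\alpha_j$ exceed $1/2$. Let $Y(N,t)$ be the span of the $e_j$ with
$\alpha_j\le1/2$. The first inequality in \eqref{2.3} holds on this
span. The second follows from it, since
\[
\|P\|_\infty^2\ll N^d\int_{\B}P^2d\sigma
\le2N^d\int_{\{h>t\}}P^2d\sigma\le2N^dt^{-2\mu}\|P\|_{2,\mu}^2.\qedhere
\]
\end{proof}

Let $H$ be the space of polynomials $u$ with $\int_{\B}uW_\mu\,dx=0$,
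equipped with the inner product $\langle\cdot,\cdot\rangle_\rho$. From
now on the words \emph{orthogonal}, \emph{orthonormal} and \emph{unit}
refer to this inner product. For a finite-dimensional subspace
$U\subset H$ we denote the function \eqref{2.2} by $S_U$. The blocks
$$
E_k=\bigoplus_{2^{k-1}<l\le2^k}\mathcal V_l^d,\qquad k=0,1,2,\dots,
$$
are mutually orthogonal, $\dim E_k\asymp2^{kd}$, and
$\|u\|_{2,\mu}\asymp2^{-k\rho}$ for every unit $u\in E_k$. We put
$$
Y_{k,t}=E_k\cap Y(2^k,t).
$$
This space has codimension at most $C_0t2^{kd}$ in $E_k$. By
\eqref{2.2}, \eqref{2.3} and $h\le1$, every subspace $U\subset Y_{k,t}$
satisfies
\begin{gather}
\|S_U\|_{2,\mu}\asymp2^{-k\rho}\sqrt{\dim U},\qquad
\|S_U\|_\infty\ll2^{-k\rho+kd/2}\,t^{-\mu},\label{2.4}\\
\int_{\{h>t\}}S_U^2\,d\sigma\ge\frac12\|S_U\|_{2,\mu}^2.\label{2.5}
\end{gather}

\section{Upper and lower estimates of the error}

We use the abbreviations
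$$
\beta=\min\Big\{\frac12,\frac1q\Big\},\qquad \ve_n=n^{-\rho/d+1/2},\qquad
\ell_n=\begin{cases}1,&q<\infty,\\ \sqrt{\ln(en)},&q=\infty.\end{cases}
$$
The hypothesis of Theorem \ref{thm1.1} then reads
$\rho>d/2+\mu d(1-2\beta)$.

For $u\in H$, the expression $\langle f,u\rangle_\rho$ is a finite
combination of Fourier coefficients of $f$, so it defines a bounded
functional on $L_{1,\mu}$. By \eqref{1.1}, under $\nu$ these functionals
are jointly Gaussian and centered, and
$\EE\,\langle f,u\rangle_\rho\langle f,u'\rangle_\rho
=\langle u,u'\rangle_\rho$. For a subspace $U\subset H$ with orthonormal
basis $u_1,\dots,u_D$, put
$$
Q_Uf=\sum_{j=1}^Dg_ju_j,\qquad g_j=\langle f,u_j\rangle_\rho .
$$
Then $g_1,\dots,g_D$ are independent standard normal variables, and
$Q_Uf(x)$ is centered normal with standard deviation $S_U(x)$. Moreover,
$(g_1,\dots,g_D)$ is independent of $f-Q_Uf$, because every $g_j$ is
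uncorrelated with every Fourier coefficient of $f-Q_Uf$.

We also need the Gaussian concentration inequality
\cite[Theorem 5.6]{BLM}: if $F\ge0$ is a function of $(g_1,\dots,g_D)$
with Euclidean Lipschitz constant $b$, then
$\PP(F>\EE F+by)\le e^{-y^2/2}$ for $y>0$. Integrating this bound gives
\begin{equation}\label{3.1}
(\EE F^p)^{1/p}\le\EE F+Cb\sqrt p,\qquad p\ge1,
\end{equation}
with an absolute constant $C$.

\begin{thm}\label{thm3.1}
Let $1\le q\le\infty$ and $\rho>d/2+\mu d(1-2\beta)$. For every $n\ge1$
there is a bounded linear operator $L$ on $L_{q,\mu}$, of rank at most
$n$, such that for all $p\ge1$,
$$
\big(\EE\|f-Lf\|_{q,\mu}^p\big)^{1/p}\ll
\ve_n\big(\ell_n+n^{-\beta}\sqrt p\,\big).
$$
\end{thm}

\begin{proof}
Fix $a>d$ such that $\kappa:=\rho-d/2-a\mu(1-2\beta)>0$. Given an
integer $m$, possibly negative, define for $k\ge0$
$$
U_k=\{0\}\quad\text{if }k\le m,\qquad
U_k=Y_{k,t_k}\ \text{ with }\ t_k=2^{-a(k-m)}\quad\text{if }k>m.
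$$
Let $Z_k$ be the orthogonal complement of $U_k$ in $E_k$, and let
$Z=\bigoplus_kZ_k$. Since $a>d$,
$$
\dim Z\ll\sum_{k\le m}2^{kd}+\sum_{k>m}2^{kd-a(k-m)}\ll2^{md}.
$$
We may therefore choose $m$ so that $2^{md}\asymp n$ and $\dim Z\le n$.
Put $L=Q_Z$ and $R_k=Q_{U_k}f$. Then $f-Lf=\sum_{k>m}R_k$ in
$L_{2,\mu}$ (only $k\ge0$ occur). A subsequence of the partial sums
converges almost everywhere, so
$\|f-Lf\|_{q,\mu}\le\sum_{k>m}\|R_k\|_{q,\mu}$.

Fix $k>m$ and set
$$
\omega_k=2^{-k(\rho-d/2)}\,t_k^{-\mu(1-2\beta)}
\asymp\ve_n2^{-\kappa(k-m)}.
$$
H\"older's inequality gives
$\|S\|_{q,\mu}\ll\|S\|_{2,\mu}^{2\beta}\|S\|_\infty^{1-2\beta}$ for any
bounded function $S$. We combine this with \eqref{2.4}, first for
$U=U_k$ and then for the line spanned by a unit vector $u\in U_k$. The
result is
\begin{equation}\label{3.2}
\|S_{U_k}\|_{q,\mu}\ll\omega_k,\qquad
\|u\|_{q,\mu}\ll2^{-kd\beta}\omega_k\ll n^{-\beta}\omega_k .
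\end{equation}
If $q<\infty$, Fubini's theorem yields
$$
\EE\|R_k\|_{q,\mu}\le\big(\EE\|R_k\|_{q,\mu}^q\big)^{1/q}
\ll\|S_{U_k}\|_{q,\mu}\ll\omega_k .
$$
If $q=\infty$, we use Lemma \ref{lem2.1} with $v=k+1$. The $v$-th
absolute moment of a standard normal variable is at most
$(C\sqrt v)^v$, and $v\ll(k-m)\ln(en)$. Hence
$$
\EE\|R_k\|_\infty
\le\Big(C_d(v2^k)^d\int_{\B}\EE|R_k|^v\,d\sigma\Big)^{1/v}
\ll\sqrt v\,\|S_{U_k}\|_\infty\ll\ell_n\sqrt{k-m}\;\omega_k .
$$
By the second bound in \eqref{3.2}, $\|R_k\|_{q,\mu}$ is a function of
the coordinates $g_j$ of $R_k$ with Lipschitz constant
$\ll n^{-\beta}\omega_k$. So, for every $q$, \eqref{3.1} gives
$$
\big(\EE\|R_k\|_{q,\mu}^p\big)^{1/p}\ll
\ve_n2^{-\kappa(k-m)}\big(\ell_n\sqrt{k-m}+n^{-\beta}\sqrt p\,\big).
$$
Summing over $k>m$ by Minkowski's inequality proves the theorem.
\end{proof}

For the lower estimate we need two elementary properties of a standard
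normal variable $g$. First, among all intervals of a given length, the
centered one is the most likely to contain $g$. Second, since
$\PP(|g|>1/2)>1/2$ and $\PP(|g|>y)\ge e^{-Cy^2}$ for $y\ge1/2$,
\begin{equation}\label{3.3}
\PP(|g|>y)\le\eta\le\tfrac12\quad\Longrightarrow\quad
y\gg\sqrt{\ln(1/\eta)}.
\end{equation}

\begin{thm}\label{thm3.2}
Let $1\le q\le\infty$, $n\ge1$ and $\delta\in(0,1/2]$. Let
$L:W_{2,\mu}^r\to L_{q,\mu}$ be linear of rank at most $n$, and suppose
that $\|f-Lf\|_{q,\mu}\le\tau$ for all $f$ in a Borel set $A$ with
$\nu(A)\ge1-\delta$. Then
$$
\tau\gg\ve_n\big(1+n^{-\beta}\sqrt{\ln(1/\delta)}\,\big)\quad(q<\infty),
\qquad
\tau\gg\ve_n\sqrt{\ln(n/\delta)}\quad(q=\infty).
$$
\end{thm}

\begin{proof}
Fix $t=t(d)\in(0,1)$ so small that
$\dim Y_{k,t}\ge\frac12\dim E_k$ for all $k$. Choose $k$ with
$2^{kd}\asymp n$ and $\dim Y_{k,t}\ge4n$, and then a subspace
$$
V\subset Y_{k,t}\cap\ker L,\qquad\dim V=3n.
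$$
If $U\subset V$ and $\dim U\ge n$, then \eqref{2.4} gives
$\|S_U\|_{2,\mu}\gg\ve_n\gg\|S_U\|_\infty$. In particular,
\begin{equation}\label{3.4}
\|S_V\|_{1,\mu}\ge\|S_V\|_{2,\mu}^2/\|S_V\|_\infty\gg\ve_n .
\end{equation}
Furthermore, by \eqref{2.5} and \eqref{2.2}, each such $U$ contains a
unit vector $u$ with
\begin{equation}\label{3.5}
u(x)\ge c\,\ve_n\quad\text{at some point $x$ with }h(x)>t,
\end{equation}
where $c=c(d,\mu,\rho)>0$.

Next, let $u_1,\dots,u_D$ be any orthonormal system in $V$, with span
$U$. Since $f-Q_Uf$ is independent of $(g_1,\dots,g_D)$, Fubini's
theorem provides a fixed $f_0\in W_{2,\mu}^r$ such that
$f_0+\sum_jg_ju_j\in A$ with probability at least $1-\delta$. As
$Lu_j=0$, the fixed function $w=f_0-Lf_0\in L_{q,\mu}$ satisfies
\begin{equation}\label{3.6}
\PP\Big(\Big\|w+\sum_{j=1}^Dg_ju_j\Big\|_{q,\mu}\le\tau\Big)\ge1-\delta .
\end{equation}
We apply \eqref{3.6} to three systems, each with its own $w$.

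\smallskip
(i) \emph{The bound $\tau\gg\ve_n$.} Take an orthonormal basis of $V$.
Write $G=\sum_jg_ju_j$, and let $\Omega$ be the event in \eqref{3.6}, so
that $\PP(\Omega)\ge1/2$. The variable $w(x)+G(x)$ is normal with
standard deviation $S_V(x)$. Its modulus is therefore smaller than
$S_V(x)/4$ with probability at most $1/(2\sqrt{2\pi})<1/4$. It follows
that $\EE\big(\mathbf 1_\Omega|w(x)+G(x)|\big)\ge S_V(x)/16$.
Integrating in $x$ and using \eqref{3.4}, we get
$$
\tau\gg\EE\big(\mathbf 1_\Omega\|w+G\|_{1,\mu}\big)
\ge\tfrac1{16}\|S_V\|_{1,\mu}\gg\ve_n .
$$

\smallskip
(ii) \emph{The bound $\tau\gg\ve_nn^{-\beta}\sqrt{\ln(1/\delta)}$ for
$q<\infty$.} Take a single unit vector $u\in V$. The set of $z\in\R$
with $\|w+zu\|_{q,\mu}\le\tau$ is an interval of length at most
$2\tau/\|u\|_{q,\mu}$. So \eqref{3.6} implies
$\PP(|g|>\tau/\|u\|_{q,\mu})\le\delta$, and \eqref{3.3} gives
$$
\tau\gg\|u\|_{q,\mu}\sqrt{\ln(1/\delta)}.
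$$
It remains to find a unit $u\in V$ with
$\|u\|_{q,\mu}\gg n^{-\beta}\ve_n$. For $q\le2$ its existence follows
from \eqref{3.4}: with $G$ as in (i), and the maximum taken over unit
vectors $u\in V$,
$$
\ve_n\ll\|S_V\|_{1,\mu}=\sqrt{\pi/2}\;\EE\|G\|_{1,\mu}
\ll\sqrt{3n}\,\max_u\|u\|_{1,\mu}\ll\sqrt n\,\max_u\|u\|_{q,\mu}.
$$
For $2<q<\infty$, take $u\in V$ as in \eqref{3.5} and put
$M=\lceil\mu\rceil$. Then $h^{2M}u$ is a polynomial of degree at most
$2^k+2M$, and $h^{2Mq}\le h^{2\mu}$. By Lemma \ref{lem2.1},
$$
\ve_n^q\ll\|h^{2M}u\|_\infty^q\ll n\int_{\B}h^{2Mq}|u|^q\,d\sigma
\le n\,\|u\|_{q,\mu}^q .
$$

\smallskip
(iii) \emph{The case $q=\infty$.} For $j=1,\dots,n$ in turn, choose a
unit vector $u_j$ and a point $x_j$ by applying \eqref{3.5} to
$$
U=\{u\in V:\ \langle u,u_i\rangle_\rho=0\text{ and }u(x_i)=0
\text{ for all }i<j\}.
$$
This is possible because $\dim U\ge3n-2(j-1)\ge n$. The system
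$u_1,\dots,u_n$ is orthonormal, $u_j(x_j)\ge c\ve_n$, and $u_i(x_j)=0$
for $i>j$. On the event in \eqref{3.6} we thus have
$$
\Big|w(x_j)+\sum_{i\le j}g_iu_i(x_j)\Big|\le\tau,\qquad j=1,\dots,n.
$$
Given $g_1,\dots,g_{j-1}$, the $j$-th of these conditions confines $g_j$
to an interval of length at most $2\tau/(c\ve_n)$. With
$\eta=\PP(|g|>\tau/(c\ve_n))$, successive conditioning gives
$1-\delta\le(1-\eta)^n$. Consequently $\eta\le\delta$ and
$n\eta\le-\ln(1-\delta)\le2\delta$, whence
$\eta^2\le2\delta^2/n\le\delta/n$. By \eqref{3.3},
$\tau\gg\ve_n\sqrt{\ln(n/\delta)}$.
\end{proof}

\section{Proofs of Theorems \ref{thm1.1} and \ref{thm1.2}}

For an operator $L$ write
$e_p(L)=\big(\EE\|f-Lf\|_{q,\mu}^p\big)^{1/p}$. By Markov's inequality,
\begin{equation}\label{4.1}
\nu\big\{f:\ \|f-Lf\|_{q,\mu}>y\,e_p(L)\big\}\le y^{-p},\qquad y,p>0.
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm1.1}]
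The lower estimates are contained in Theorem \ref{thm3.2}. For the upper
estimates, take $L$ from Theorem \ref{thm3.1}, and use \eqref{4.1} with
$y=e$ and $p=2\ln(1/\delta)\ge1$. The exceptional set has measure at
most $\delta^2\le\delta$, so
$$
\lambda_{n,\delta}(W_{2,\mu}^r,\nu,L_{q,\mu})\ll e_p(L)\ll
\ve_n\big(\ell_n+n^{-\beta}\sqrt{\ln(1/\delta)}\,\big).
$$
For $q<\infty$ this is the required bound. For $q=\infty$ we have
$\beta=0$, and
$\sqrt{\ln(en)}+\sqrt{\ln(1/\delta)}\asymp\sqrt{\ln(n/\delta)}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1.2}]
The operator of Theorem \ref{thm3.1} satisfies
$e_p(L)\le e_{\max\{p,1\}}(L)\ll\ve_n\ell_n$. Conversely, let $L$ be any
operator of rank at most $n$ with $e_p(L)<\infty$. By \eqref{4.1} with
$y=2^{1/p}$, Theorem \ref{thm3.2} applies with $\delta=1/2$ and
$\tau=2^{1/p}e_p(L)$. Hence $e_p(L)\gg\ve_n\ell_n$.
\end{proof}

\begin{thebibliography}{99}

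\bibitem{BLM} S. Boucheron, G. Lugosi, P. Massart, \emph{Concentration
Inequalities: A Nonasymptotic Theory of Independence}, Oxford Univ.
Press, 2013.

\bibitem{DW} F. Dai, H. Wang, Linear $n$-widths of diagonal matrices in
the average and probabilistic settings, J. Funct. Anal. 257 (2009),
4103--4119.

\bibitem{DX} C. F. Dunkl, Y. Xu, \emph{Orthogonal Polynomials of Several
Variables}, Cambridge Univ. Press, 2001.

\bibitem{FY1} G. Fang, P. Ye, Probabilistic and average linear widths of
Sobolev space with Gaussian measure, J. Complexity 19 (2003), 73--84.

\bibitem{FY2} G. Fang, P. Ye, Probabilistic and average linear widths of
Sobolev space with Gaussian measure in $L_\infty$-norm, Constr. Approx.
20 (2004), 159--172.

\bibitem{La} H. J. Landau, Necessary density conditions for sampling and
interpolation of certain entire functions, Acta Math. 117 (1967),
37--52.

\bibitem{LS} W. V. Li, Q.-M. Shao, Gaussian processes: inequalities,
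small ball probabilities and applications, in: \emph{Stochastic
Processes: Theory and Methods}, Handbook of Statistics 19,
North-Holland, 2001, 533--597.

\bibitem{LW} Y. Ling, H. Wang, Average and probabilistic linear widths
of sequence spaces with a Gaussian measure, arXiv:2611.14216.

\bibitem{M} V. E. Maiorov, Linear widths of function spaces equipped
with the Gaussian measure, J. Approx. Theory 77 (1994), 74--88.

\bibitem{MW} V. E. Maiorov, G. W. Wasilkowski, Probabilistic and average
linear widths in $L_\infty$-norm with respect to $r$-fold Wiener
measure, J. Approx. Theory 84 (1996), 31--40.

\bibitem{Mar} J. Marzo, Marcinkiewicz--Zygmund inequalities and
interpolation by spherical harmonics, J. Funct. Anal. 250 (2007),
559--587.

\bibitem{W1} H. Wang, Probabilistic and average widths of Sobolev spaces
on compact two-point homogeneous spaces equipped with a Gaussian
measure, Constr. Approx. 39 (2014), 485--516.

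\bibitem{W} H. Wang, Probabilistic and average linear widths of weighted
Sobolev spaces on the ball equipped with a Gaussian measure, J. Approx.
Theory 241 (2019), 11--32; arXiv:1603.04578.

\bibitem{WH} H. Wang, H. Huang, Widths of weighted Sobolev classes on
the ball, J. Approx. Theory 154 (2008), 126--139.

\bibitem{WZ} H. Wang, X. Zhai, Best approximation of functions on the
ball on the weighted Sobolev space equipped with a Gaussian measure,
J. Approx. Theory 162 (2010), 1160--1177.

\end{thebibliography}

\end{document}
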